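\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{cl}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{\textbf{Kempe Chains and the Exchange of Roots}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Choose one root from each color class of a properly colored graph, and
prescribe some pairs of roots, each joined by a two-colored path. Can the roots
be enlarged to disjoint connected sets so that all prescribed pairs become
adjacent? A theorem of Kriesell and Mohr says that this is possible for five
roots and at most six pairs. It implies that every connected transversal of a
Kempe coloring of order $5$ roots a $K_5$-minor.

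We give a short proof from first principles, valid for at most six pairs and
any number of roots. It rests on the observation that, in a smallest
counterexample, roots can take over each other's paths. We also shorten the
proof that the answer is negative if all pairs of seven roots are prescribed.
\end{abstract}

\section{Introduction}

Hadwiger~\cite{Hadwiger} conjectured that chromatic number $k$ forces a
$K_k$-minor. This is true for $k\le 6$~\cite{RST}, while counterexamples for
large $k$ have recently been announced~\cite{OpenAI}. For small $k$, one often
needs to turn two-colored paths into a minor with prescribed roots. Kriesell and
Mohr~\cite{KM} investigated when this can be done, and their results have been
applied by Norin and Totschnig~\cite{NT} and by Yu~\cite{Yu}. The purpose of
this note is to simplify the proof of their main theorem.

\subsection*{Notation}

Graphs are finite and simple, and the terminology is that of~\cite{KM}. A
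\emph{coloring} $\mathfrak C$ of $G$ partitions $V(G)$ into independent sets,
and a \emph{transversal} consists of one vertex from each of them. The
components of the subgraphs induced by two classes are the \emph{Kempe chains}.
Let $H$ be a graph on a set $T\subseteq V(G)$, whose members we call
\emph{roots}. A \emph{rooted $H$-certificate} in $G$ is a family
$(V_t)_{t\in T}$ of disjoint connected vertex sets, the \emph{bags}, such that
$t\in V_t$ for all $t$, and some edge joins $V_s$ to $V_t$ whenever $st\in E(H)$.

When we contract an edge $su$ between a root $s$ and a nonroot $u$, the new
vertex is again called $s$. A rooted certificate in $G/su$ yields one in $G$ by
adding $u$ to $V_s$.

\subsection*{Property (*)}

\begin{definition}[\cite{KM}]
A graph $H$ has \emph{property (*)} if the following holds. Whenever $V(H)$ is
identified with a transversal of a coloring of a graph $G$ so that the ends of
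each edge of $H$ lie in a common Kempe chain, $G$ has a rooted $H$-certificate.
\end{definition}

\begin{theorem}\label{Tmain}
Property (*) holds for all graphs with at most six edges.
\end{theorem}

For graphs on five vertices this is~\cite[Theorem~7]{KM}. Its consequence for
connected transversals is Corollary~\ref{Cmain} below.

\subsection*{Earlier proofs}

The proof in~\cite{KM} goes through separate results on subgraphs, pendant
vertices, cycles, and $K_4$. The last of these combines a theorem of
Fabila-Monroy and Wood on rooted $K_4$-minors in $3$-connected
graphs~\cite{FW} with an analysis of separators of order at most $2$. Three
graphs then remain: $K_{2,3}$, the \emph{hourglass} (two triangles sharing a
vertex), and $C_5^+$ (a $5$-cycle with a chord). One step in the treatment of
$C_5^+$ does not follow from the reductions stated there; see
Remark~\ref{Rgap}. Yu~\cite[Appendix~A]{Yu} reproves, along the same lines, the
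cases of unicyclic graphs and of triangle-free graphs on at most five vertices.
He also treats $C_5^+$ under additional hypotheses and with an alternative
outcome~\cite[Lemma~B.4]{Yu}.

\subsection*{The present proof}

We allow improper colorings and use a single reduction, the contraction of an
edge at a root. If no such contraction is available, we let the roots exchange
their paths so that one becomes available. This settles $K_4$ in a few lines,
without separators or any structure theorem, and it settles all other graphs
except $C_5^+$. For $C_5^+$ we apply the same two moves to a slightly stronger
statement. No outside result is used.

Three ideas are taken from~\cite{KM}: lifting certificates through contractions
in a smallest counterexample, cutting a path between two attachments, and
shifting roots cyclically. The shift is used there for cycles and for $K_{2,3}$,
and our exchange of roots grew out of it.

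The proof of Theorem~\ref{Tmain} consists of Sections~\ref{Stools},
\ref{Scycle}, and~\ref{Smain}. Section~\ref{Sseven} is independent of these and
concerns the negative result of~\cite{KM}.

\section{Contracting edges and exchanging roots}\label{Stools}

Let $H$ be a graph on $T\subseteq V(G)$. An \emph{$H$-system} in $G$ consists of
a \emph{labeling} $\varphi\colon V(G)\to T$ with $\varphi(t)=t$ for all $t\in T$
and, for each $st\in E(H)$, an $s$,$t$-path $P_{st}=P_{ts}$ in $G$ using only the
labels $s$ and $t$. Adjacent vertices may have equal labels. In the situation of
property (*), we obtain an $H$-system by labeling each vertex with the root of
its color.

Let $I_{st}$ be the set of inner vertices of $P_{st}$; it contains no root. Let
$u_{st}$ be the neighbor of $s$ on $P_{st}$.

Call $(G,H)$ \emph{bad} if $G$ has an $H$-system but no rooted $H$-certificate.
Call a bad pair \emph{critical} if it minimizes $|V(G')|+|E(H')|$ among all bad
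pairs $(G',H')$ with $H'\subseteq H$.

\begin{lemma}\label{Lcritical}
If $(G,H)$ is critical, then the following hold for every $H$-system in $G$.
\begin{enumerate}
\item[(i)] No root $s$ has a neighbor labeled $s$.
\item[(ii)] For each $st\in E(H)$, the vertex $u_{st}$ has label $t$ and lies in
$I_{st}\cap I_{tr}$ for some $tr\in E(H)$ with $r\ne s$.
\item[(iii)] $H$ has minimum degree at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $u$ were such a neighbor, then contracting $su$ would turn each path of
the system into a walk with the same ends and labels. So $(G/su,H)$ would be bad.

(ii) The roots $s,t$ are nonadjacent in $G$, since otherwise $(G,H-st)$ would be
bad. Hence $u_{st}\in I_{st}$, and its label is $t$ by (i). If it lay on no other
path of the system, we could relabel it $s$ and obtain an $H$-system
violating~(i).

(iii) Degree $1$ is excluded by (ii). If $t$ had degree $0$, then deleting all
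vertices labeled $t$ from $G$, and $t$ from $H$, would leave a bad pair.
\end{proof}

Fix an $H$-system of a critical pair $(G,H)$. A root $s$ \emph{touches} an edge
$e$ of $H$ if it has a neighbor in $I_e$, and it \emph{can replace} a root $t$ if
it touches all edges of $H$ at $t$. Lemma~\ref{Lcritical}(ii) gives:
\begin{equation}\label{touch}
\text{if $st\in E(H)$, then $s$ touches $st$ and a second edge at $t$.}
\end{equation}
In particular, a root can replace itself and each of its neighbors of degree $2$
in $H$. An \emph{exchange} is an automorphism $\pi$ of $H$ such that every root
$s$ can replace $\pi(s)$.

\begin{lemma}\label{Lexchange}
Let $\pi$ be an exchange. For each $st\in E(H)$ there is an $s$,$t$-path
$P'_{st}$ with all inner vertices in $I_{\pi(s)\pi(t)}$, and any choice of such
paths belongs to an $H$-system. Moreover, $s\pi(s)\notin E(H)$ for every root $s$.
\end{lemma}

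\begin{proof}
The set $I_{\pi(s)\pi(t)}$ is connected and contains neighbors of both $s$ and
$t$, so $P'_{st}$ exists. Give each nonroot $v$ the new label
$\pi^{-1}(\varphi(v))$. Then $P'_{st}$ uses only the labels $s$ and $t$, as
required. If $s\pi(s)\in E(H)$, then the neighbor $u_{s\pi(s)}$ of $s$ has old
label $\pi(s)$ and new label $s$, contrary to Lemma~\ref{Lcritical}(i).
\end{proof}

\section{Seven roots}\label{Sseven}

The example below and the idea of counting vertices in bags are due to Kriesell
and Mohr~\cite[Section~3]{KM}. We only shorten the count.

\begin{theorem}[\cite{KM}]\label{Tseven}
Property (*) fails for $K_k$ whenever $k\ge7$.
\end{theorem}

\begin{proof}
Let $H$ consist of three internally disjoint paths of lengths $2,3,3$ with the
same ends. It has seven vertices, eight edges, and girth $5$. Let $G$ have a
color class $\{t,\bar t\}$ for each $t\in V(H)$ and a path
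$s\,\bar t\,\bar s\,t$ for each $st\in E(H)$. Add $k-7$ roots of new colors, and
join all pairs of roots that are not edges of $H$. Any two roots now share a
Kempe chain.

Suppose that there are pairwise adjacent bags $V_t$, and let $n_t$ be the number
of nonroots in $V_t$. For $st\in E(H)$, the set $V_s\cup V_t$ contains an
$s$,$t$-path. This path has at least two inner vertices because $H$ has no
triangle, so $n_s+n_t\ge2$. Either $5$-cycle of $H$ misses just two vertices,
and these are adjacent. Since $\sum n_t\le 7$, equality holds on all edges of
both $5$-cycles. These cycles are odd and cover $V(H)$, so $n_t=1$ for all
$t\in V(H)$.

Thus $V_t=\{t,\overline{f(t)}\}$ with $tf(t)\in E(H)$. For $st\in E(H)$, the
path above shows that $f(s)f(t)\in E(H)$. As $s\,f(s)\,f(t)\,t$ is not a
$4$-cycle, $f(s)=t$ or $f(t)=s$. So the seven edges $tf(t)$ include all eight
edges of $H$, a contradiction.
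\end{proof}

\section{Cyclically arranged paths and a chord}\label{Scycle}

Rotating the roots of $C_5^+$ moves the chord. We therefore replace the path for
the chord by a weaker condition, which a rotation restores automatically.
Indices in this section are taken modulo $5$.

\begin{lemma}\label{Lchord}
Let $t_1,\dots,t_5$ be distinct vertices of $G$, and for each $i$ let $P_i$ be a
$t_i$,$t_{i+1}$-path. Suppose that
\begin{enumerate}
\item[(a)] $P_i$ and $P_{i+2}$ are disjoint for all $i$, and
\item[(b)] the component $C$ of $G-V(P_3\cup P_5)$ containing $t_2$ has at least
two neighbors on $P_3$.
\end{enumerate}
Then $G$ has a rooted certificate of the cycle $t_1t_2t_3t_4t_5$ with the chord
$t_2t_4$.
\end{lemma}

\begin{proof}
Take a counterexample with $|V(G)|$ minimal. By (a), no root is an inner vertex
of any of the paths. Let $u_i$ be the neighbor of $t_i$ on $P_i$. We aim to show
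that $u_i\in P_{i+1}$ for all $i$, and then to rotate.

If $u_i\notin P_{i+1}$, then $u_i$ is a nonroot, and only $P_{i-1}$ and $P_i$ can
contain it. Contract $t_iu_i$, and let $P_{i-1}$ end at its first vertex in
$\{t_i,u_i\}$. This preserves (a), so by minimality it destroys (b). Hence, to
prove $u_i\in P_{i+1}$, it suffices to assume the opposite and check that this
contraction preserves (b).

\begin{cl}\label{C1}
For every choice of paths satisfying (a) and (b), we have $u_5\in P_1$,
$u_2\in P_3$, and $u_4\in P_5$.
\end{cl}

For $i=5$ the contracted edge lies in $P_5$, and for $i=2$ it lies in $C$, so (b)
is preserved. For $i=4$, let $W$ consist of $t_4$, $u_4$ and, if $u_4\in P_3$,
the part of $P_3$ between them. If $C$ has neither a vertex nor a neighbor in
$W$, then $C$ and its neighbors on $P_3$ are unaffected. Otherwise $C\cup W$
contains a path from $t_2$ to $\{t_4,u_4\}$, so the new component of $t_2$ is
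adjacent to $t_4$. A second neighbor is the first vertex of $P_2$ on the new
$P_3$; it differs from $t_4$ because $P_2$ avoids $P_4$. This proves
Claim~\ref{C1}.

\medskip
As (b) does not involve $P_2$, we may assume that $P_2$ is an induced path.

\begin{cl}\label{C2}
We have $u_1\notin C$, $u_1\in P_2$, and $u_3\in P_4$.
\end{cl}

Cut $P_3$ between two neighbors of $C$ into subpaths $Q_3\ni t_3$ and
$Q_4\ni t_4$, both adjacent to $C$. The edge $t_4u_4$ joins $Q_4$ to $P_5-t_1$.
If $u_1$ were in $C$, then
\[
\{t_1\},\quad V(C),\quad V(Q_3),\quad V(Q_4),\quad V(P_5-t_1)
\]
would be the required bags. So $u_1\notin C$. Contracting $t_1u_1$ therefore
leaves $P_3$ unchanged and can only enlarge $C$, whence $u_1\in P_2$.

Since $t_2\in C$ and $u_2,t_3\in P_3$, the vertex $u_1$ lies strictly between
$u_2$ and $t_3$ on the induced path $P_2$. Thus $u_2$ is neither equal nor
adjacent to $t_3$, and so it is a neighbor of $C$ on $P_3$ outside
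$\{t_3,u_3\}$. Contracting $t_3u_3$ therefore preserves (b), whence
$u_3\in P_4$. This proves Claim~\ref{C2}.

\medskip
Now $u_i\in P_{i+1}$ for all $i$. If some $P_i$ were a single edge, then
$u_{i-1}=t_i$, so $P_{i-1}$ would be a single edge as well. Continuing in this
way would give $u_1=t_2\in C$. Hence each $u_i$ is an inner vertex of $P_{i+1}$.

Let $P'_i$ consist of the edge $t_iu_i$ and the part of $P_{i+1}$ from $u_i$ back
to $t_{i+1}$. The inner vertices of $P_i'$ are inner vertices of $P_{i+1}$, so
the new paths satisfy (a). Also $u_2\notin P'_3$, because $P_2$ avoids $P_4$.

The old path $P_3$ avoids $P'_5$, contains the neighbor $u_2$ of $t_2$, and has
both ends on $P'_3$. Follow it from $u_2$ in both directions until it first meets
$P'_3$. The two vertices so reached show that the new paths satisfy (b). But the
neighbor of $t_2$ on $P'_2$ is $u_2\notin P'_3$, which contradicts Claim~\ref{C1}.
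\end{proof}

\section{Six Kempe chains and connected transversals}\label{Smain}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
If the theorem fails, then there is a critical pair $(G,H)$ with $|E(H)|\le6$.
Fix an $H$-system. By Lemma~\ref{Lcritical}(iii), $H$ has minimum degree at least
$2$. So either $H$ is $2$-regular, or it is $K_4$ or $K_4^-$ ($K_4$ minus an
edge), or it has five vertices and six edges. In the last case the degrees are
$4,2,2,2,2$, giving the hourglass, or $3,3,2,2,2$, giving $C_5^+$ or $K_{2,3}$
according as the vertices of degree $3$ are adjacent or not.

\medskip\noindent
\textbf{Case 1.} $H$ is $2$-regular, the hourglass, or $K_4^-$.

Respectively, rotate each cycle by one step, swap two adjacent vertices of
degree $2$, or swap the two vertices of degree $3$. By~\eqref{touch}, this is an
exchange. It maps some root to a neighbor, contrary to Lemma~\ref{Lexchange}.

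\medskip\noindent
\textbf{Case 2.} $H$ is $K_4$.

Let $s$ be a root. By~\eqref{touch}, the edges of the triangle $H-s$ touched by
$s$ cover its three vertices. Hence two of them share a vertex $f(s)$, and $s$
can replace $f(s)$. The map $f\colon T\to T$ has no fixed point, so it has a
cycle of length at least $2$. Let $\pi$ agree with $f$ on this cycle and fix the
other roots. Then $\pi$ is an exchange mapping some root to a neighbor, contrary
to Lemma~\ref{Lexchange}.

\medskip\noindent
\textbf{Case 3.} $H$ is $K_{2,3}$, with sides $\{a,b\}$ and $\{1,2,3\}$.

For $c\in\{a,b\}$ and distinct $i,j\in\{1,2,3\}$, write $i\to_c j$ if
$u_{ic}\in I_{jc}$. By Lemma~\ref{Lcritical}(ii), there is such a $j$ for every
$i$ and $c$.

Suppose that $i\to_a j$ and $j\to_b i$. The sets $I_{ja}$ and $I_{ib}$ are
disjoint; label all of the first with $a$ and all of the second with $b$. Both
$i$ and $j$ can be joined to $a$ through $I_{ja}$ and to $b$ through $I_{ib}$,
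and the two paths at the third vertex keep their labels. This $H$-system
violates Lemma~\ref{Lcritical}(i) at $a$.

So $i\to_a j$ and $j\to_b i$ exclude each other. We may assume $1\to_a2$, and
obtain successively
\[
2\to_b3,\quad 3\to_a1,\quad 1\to_b2,\quad 2\to_a3,\quad 3\to_b1,
\quad\text{and}\quad u_{1a}\notin I_{3a}.
\]
Thus $i\mapsto i+1 \pmod 3$, with $a$ and $b$ fixed, is an exchange. In
Lemma~\ref{Lexchange}, let $P'_{ia}$ start with the edge $iu_{ia}$ and then
follow $P_{i+1,a}$ to $a$. The path $P'_{2a}$ misses $u_{1a}$, since
$u_{1a}\notin I_{3a}$. So does $P'_{3a}$: it enters $P_{1a}$ at the inner vertex
$u_{3a}\neq u_{1a}$, which is closer to $a$. But $u_{1a}$ is the neighbor of $1$
on $P'_{1a}$, so the new system violates Lemma~\ref{Lcritical}(ii).

\medskip\noindent
\textbf{Case 4.} $H$ is the cycle $t_1t_2t_3t_4t_5$ with the chord $t_2t_4$.

The paths $P_i:=P_{t_it_{i+1}}$ satisfy condition (a) of Lemma~\ref{Lchord}. Both
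$P_2$ and $P_{t_2t_4}$ start at $t_2$ and avoid $P_5$. Their first vertices on
$P_3$ have labels $t_3$ and $t_4$, respectively, and so are distinct. Hence (b)
holds too, and $G$ has a rooted $H$-certificate, a contradiction.
\end{proof}

In a \emph{Kempe coloring}, every two classes induce a connected graph. We write
$K_T$ for the complete graph on $T$.

\begin{corollary}[{\cite[Corollary~1]{KM}}]\label{Cmain}
If a transversal $T$ of a Kempe coloring of $G$ with five classes induces a
connected subgraph, then $G$ has a rooted $K_T$-certificate.
\end{corollary}

\begin{proof}
The complement $H$ of $G[T]$ has at most $10-4=6$ edges, so Theorem~\ref{Tmain}
gives a rooted $H$-certificate. The edges of $G[T]$ join the remaining pairs of
bags.
\end{proof}

\section{Concluding Remarks}

We close by explaining why we did not adopt the argument of~\cite{KM} for
$C_5^+$, and by noting how far Theorem~\ref{Tmain} is from best possible.

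\begin{remark}\label{Rgap}
In the notation of Case~4, the argument in~\cite[proof of Theorem~7, Case~3]{KM}
uses that $t_3$ has two neighbors on the two-colored $t_2$,$t_4$-path. The
reductions made there ensure that $G$ is the union of the six paths and that all
nonroots have degree at least $4$. These facts do not suffice. Consider the union
of the paths
\begin{gather*}
t_2x_3x_2t_3,\qquad t_3x_4x_3t_4,\qquad t_2y_4y_2t_4,\\
t_1x_2x_1y_2y_1t_2,\qquad t_4x_5x_4y_5y_4t_5,\qquad t_5x_1x_5y_1y_5t_1,
\end{gather*}
where subscripts indicate colors. The roots are pairwise nonadjacent and every
nonroot has degree $4$, yet $t_3$ has no neighbor on $t_2y_4y_2t_4$.
Lemma~\ref{Lchord} covers such configurations.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{Tseven} uses only the adjacencies of bags along the
eight edges of $H$, so that graph already fails to have property (*). Hence
``six'' in Theorem~\ref{Tmain} cannot be replaced by ``eight''. We do not know
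whether it can be replaced by ``seven'', and our argument does not decide the
question from~\cite{KM} whether $K_5$ has property (*).
\end{remark}

\end{document}
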